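\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title{Noether Symmetries and a Sharp Cosmic No-Hair Theorem\\ in Eddington-inspired Born-Infeld Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all Noether gauge symmetries of the point-like Lagrangian of Eddington-inspired Born-Infeld (EiBI) cosmology, for any scalar potential $V$, barotropic fluid and spatial curvature. They are the time reparametrizations and, for constant $V$, the shift of the scalar field. We then prove that the de Sitter phase is a global attractor and find exactly when this fails. Take $\Lambda>0$, a canonical scalar with $V\ge0$, and comoving fluids with $0\le w\le1$. Every expanding solution of Bianchi type I--VIII is complete to the future and approaches de Sitter space if and only if the Born-Infeld parameter $\kappa$ is negative, or some fluid has positive pressure, or $\int d\phi/\sqrt{1+\kappa(\Lambda+V)}$ diverges at both ends. Otherwise an open set of solutions collapses in finite time.
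\end{abstract}

\section{Introduction}

The observed acceleration of the universe \cite{SN} makes the late-time behaviour of cosmological solutions a basic test of any theory of gravity. In general relativity, Wald's cosmic no-hair theorem \cite{Wald} shows that a positive cosmological constant drives all expanding models of Bianchi types I--VIII to de Sitter space, provided that matter obeys the dominant and strong energy conditions. Rendall extended this analysis to scalar fields whose potential has a positive lower bound \cite{Rendall1}, and to $k$-essence \cite{Rendall2}.

Eddington-inspired Born-Infeld (EiBI) gravity \cite{BF,review} agrees with general relativity in vacuum and couples to matter nonlinearly. It can be written as Einstein's equations for an auxiliary metric with a modified source \cite{DS,Afonso}. Its isotropic cosmologies were studied in \cite{CKM1,Scargill,CKM2}, and its Bianchi I fluid models in \cite{CKM1,Harko}. Kim \cite{Kim} examined the special maximal-pressure solutions of \cite{CKM2} in Bianchi I and found that their initial state is regular when the potential grows at most quadratically. We know of no general no-hair theorem for the theory. The results of general relativity do not supply one, because the map from the auxiliary metric to the physical metric can degenerate during the evolution.

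Noether symmetries are widely used to select solvable cosmological models \cite{TP}, and charges quadratic in the momenta select further ones \cite{PTB}. A complete search must keep the lapse as a variable \cite{CDT}, as in the recent classification of flat $k$-essence cosmologies \cite{LDP}. Kanesom, Channuie and Kaewkhao \cite{KCK} applied the Noether gauge symmetry (NGS) approach to EiBI gravity. From a linear ansatz for the generator they argued for a de Sitter solution of the flat isotropic model with $V=V_0e^{-\phi}$, in a small-field approximation.

Here we improve both parts of \cite{KCK}. Theorem~\ref{thm1} classifies the symmetries without any ansatz, and Theorem~\ref{thm2} excludes hidden charges up to fourth order in the momenta. These results also show that the scaling generator proposed in \cite{KCK} is not a symmetry. Our main result, Theorem~\ref{thm3}, replaces the existence of one approximate de Sitter solution by a necessary and sufficient condition for \emph{all} expanding solutions of Bianchi types I--VIII to approach de Sitter space. It holds for both signs of $\kappa$ and for data of any size.

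Sec.~\ref{sec2} introduces the theory and its point-like Lagrangian. Sec.~\ref{sec3} gives the constraints and the equations of motion. The symmetries are classified in Sec.~\ref{sec4}, and the solutions are analysed in Sec.~\ref{sec5}. Conclusions follow in Sec.~\ref{sec6}.

\section{EiBI gravity and its point-like Lagrangian}\label{sec2}

With $8\pi G=c=1$, $\kappa\ne0$ and $\lambda=1+\kappa\Lambda$, the action is \cite{BF}
\begin{equation}
S=\frac2\kappa\int d^4x\Big[\sqrt{|g_{\mu\nu}+\kappa R_{\mu\nu}(\Gamma)|}-\lambda\sqrt{|g|}\Big]
-\int d^4x\sqrt{|g|}\,\big[l(\partial\phi)^2+2V(\phi)\big]+S_m .
\end{equation}
The scalar is canonical for $l=1$ and phantom for $l=-1$. The connection $\Gamma$ is the Levi-Civita connection of an auxiliary Lorentzian metric $q$, and
\begin{equation}\label{field}
q_{\mu\nu}=g_{\mu\nu}+\kappa R_{\mu\nu}(q),\qquad
\sqrt{|q|}\,q^{\mu\nu}=\sqrt{|g|}\,(\lambda g^{\mu\nu}-\kappa T^{\mu\nu}).
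\end{equation}
Matter obeys its usual equations in the physical metric $g$. Eqs.~(\ref{field}) also follow from the bimetric gravitational action \cite{DS}
\begin{equation}\label{bim}
\int d^4x\Big[\sqrt{|q|}\Big(R(q)+\frac{q^{\mu\nu}g_{\mu\nu}-2}{\kappa}\Big)-\frac{2\lambda}{\kappa}\sqrt{|g|}\Big].
\end{equation}

Let $g=-N^2dt^2+a^2d\Omega_k^2$ and $q=-M^2dt^2+b^2d\Omega_k^2$, where $d\Omega_k^2$ has constant curvature $k$ and $a,b,M,N>0$. A barotropic fluid is specified by its density $\rho_m(a)$, with $a\rho_m'=-3(\rho_m+p_m)$. We take $V$ and $\rho_m$ to be smooth and write
\begin{equation}
W(\phi)=\lambda+\kappa V(\phi),\qquad \cW(a,\phi)=W(\phi)+\kappa\rho_m(a).
\end{equation}
After an integration by parts, (\ref{bim}) and the matter action give the point-like Lagrangian \cite{BC,KCK}
\begin{align}
\cL&=-\frac{6b\dot b^2}{M}+\frac{la^3\dot\phi^2}{N}-U,\label{L}\\
\kappa U&=2Mb^3-6\kappa kMb-\frac{b^3N^2}{M}-3Ma^2b+2Na^3\cW.\nonumber
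\end{align}
Setting $k=0$ and rescaling $(b,M)\to\sqrt\lambda\,(b,M)$ gives the model of \cite{KCK}. The term $-2\lambda Na^3/\kappa$ appears in the symmetry equations of that paper but not in its displayed Lagrangian. Dropping it only shifts $V$ by a constant, so our classification covers both versions.

\section{Hessian matrix, constraints and equations of motion}\label{sec3}

The Hessian of (\ref{L}) with respect to $(\dot a,\dot b,\dot N,\dot M,\dot\phi)$ is $\mathrm{diag}(0,-12b/M,0,0,2la^3/N)$. The equations for $a$, $N$ and $M$ are therefore constraints. Denote the total density and pressure by
\[
\rho=\frac{l\dot\phi^2}{2N^2}+V+\rho_m,\qquad p=\frac{l\dot\phi^2}{2N^2}-V+p_m,
\]
and define
\begin{equation}
\cE=\lambda+\kappa\rho,\quad \cP=\lambda-\kappa p,\quad r=\frac ba,\quad z=\frac{Nb}{Ma},\quad h=\frac{\dot b}{Mb}.
\end{equation}
The equations for $N$ and $a$ read
\begin{equation}\label{alg}
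\cE=r^2z,\qquad \cP=r^2/z.
\end{equation}
In particular $\cE,\cP>0$. The velocity $\dot\phi$ cancels in their sum, so every solution lies on the hypersurface
\begin{equation}\label{C}
\cC:\quad r^2\Big(z+\frac1z\Big)=2Z,\qquad Z=\lambda+\frac\kappa2(\rho-p)=\cW+\frac a6\,\partial_a\cW,
\end{equation}
of configuration space. The equation for $M$ is $3h^2+3k/b^2=\rho_q$, where
\begin{equation}\label{rhoq}
\kappa\rho_q-1=\frac{z^2-3}{2r^2}=\frac{z^3-3z}{2\cE}=\frac{f(z)}{Z},\qquad f(z)=\frac{(z^2-3)(z^2+1)}{4z}.
\end{equation}
Since $f'=(3z^4-2z^2+3)/(4z^2)>0$, the function $f$ increases from $-\infty$ to $+\infty$ on $z>0$. It satisfies $f(1)=-1$.

We also need the anisotropic equations. Set $N=1$ and
\begin{equation}
g=-dt^2+a^2\omega_{ij}\theta^i\theta^j,\qquad q=-M^2dt^2+b^2\omega_{ij}\theta^i\theta^j,\qquad\det\omega(t)=1,
\end{equation}
where $\theta^i$ is a left-invariant coframe on a three-dimensional Lie group. For a homogeneous scalar and a comoving fluid, the second equation in (\ref{field}) gives $q$ this form and reduces to (\ref{alg}). The first gives $\kappa R^0{}_0=1-M^{-2}$, $R^0{}_i=0$ and $\kappa R^i{}_j=(1-r^{-2})\delta^i_j$. These are Einstein's equations for $q$ with a perfect fluid of density $\rho_q$ and pressure $p_q$, where
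\begin{equation}\label{eps}
\epsilon\equiv\rho_q+p_q=\frac{z^2-1}{\kappa r^2}=\frac{\rho+p}{\cP r^2}.
\end{equation}

Let $\sigma^i{}_j$ be the shear of $q$ and $\sigma^2=\frac12\sigma^i{}_j\sigma^j{}_i$. Let $-2K$ and $\mathcal S^i{}_j$ be the scalar curvature and the trace-free Ricci tensor of $b^2\omega$, and put $H=\dot a/a$. Besides the momentum constraint $\nabla_i\sigma^i{}_j=0$, the equations are
\begin{gather}
3h^2=\rho_q+\Delta,\qquad\Delta\equiv\sigma^2+K,\label{ham}\\
\dot h=-M\Big(\frac\epsilon2+\sigma^2+\frac K3\Big),\qquad
\dot\sigma^i{}_j=-M(3h\sigma^i{}_j+\mathcal S^i{}_j),\qquad
\dot\omega_{ij}=2M\omega_{ik}\sigma^k{}_j,\label{evol}\\
l(\ddot\phi+3H\dot\phi)+V'=0.\label{KG}
\end{gather}
Energy conservation reads $\dot\cE=-3H(\cE-\cP)$. Together with $b^2=a^2\cE/z$, (\ref{rhoq}) and (\ref{evol}), it implies
\begin{equation}\label{mono}
\dot\rho_q=-3Mh\epsilon,\qquad\dot\Delta=-Mh(6\sigma^2+2K).
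\end{equation}
Next, $\dot p=-3H\Pi-2V'\dot\phi$ with $\Pi=l\dot\phi^2-ap_m'/3$. Differentiating $b^4=a^4\cE\cP$ then relates the two expansion rates:
\begin{equation}\label{H}
\cD H=4Mh-\frac{2\kappa V'\dot\phi}{\cP},\qquad \cD=1+\frac3{z^2}+\frac{3\kappa\Pi}{\cP}.
\end{equation}

\section{Noether gauge symmetries of the EiBI universe}\label{sec4}

Consider a vector field
\begin{equation}
X=\tau\partial_t+\alpha\partial_a+\beta\partial_b+\gamma\partial_N+\xi\partial_M+\varphi\partial_\phi
\end{equation}
whose components depend on $(t,a,b,N,M,\phi)$. It is an NGS of (\ref{L}) if its first prolongation satisfies
\begin{equation}\label{NGS}
X^{[1]}\cL+\cL\,D_t\tau=D_tB
\end{equation}
for some function $B$ of the same variables. We only require $X$ and $B$ to be smooth near some point of $\cC$. This is the least one can ask if $X$ is to act on solutions. All arguments in this section are local.

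\paragraph{Determining equations.}
The terms of (\ref{NGS}) cubic in the velocities give $\tau=\tau(t)$. The reparametrization
\begin{equation}
X_\tau=\tau(t)\partial_t-\dot\tau(t)\,(M\partial_M+N\partial_N)
\end{equation}
solves (\ref{NGS}) with $B=0$. We subtract it and set $\tau=0$.

The products of $\dot b$ or $\dot\phi$ with $\dot a,\dot M,\dot N$ show that $\beta$ and $\varphi$ do not depend on $a,M,N$. The terms linear in $\dot a,\dot M,\dot N$ show the same for $B$. The coefficients of $\dot b\dot\phi$, $\dot b$ and $\dot\phi$ give
\[
\frac{6b\beta_\phi}{M}=\frac{la^3\varphi_b}{N},\qquad B_b=-\frac{12b\beta_t}{M},\qquad B_\phi=\frac{2la^3\varphi_t}{N}.
\]
Varying $M$ and $N$ shows that each side of each equation vanishes. Thus $\beta=b\,u(b)$, $\varphi=\varphi(\phi)$ and $B=B(t)$. The coefficients of $\dot b^2$ and $\dot\phi^2$ give
\begin{equation}\label{xi}
\frac\xi M=n(b)\equiv3u+2bu',\qquad\frac\gamma N=\frac{3\alpha}{a}+2\varphi'.
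\end{equation}
The remaining condition is $X(U)=-\dot B$. With $G(b)=2b^2(n+3u)-6\kappa k(n+u)$, it reads
\begin{multline}\label{last}
\frac{6\alpha}{a}\Big(\frac{2zZ}{r^2}-1-z^2\Big)+\frac G{a^2}-3(n+u)+z^2(n-3u-4\varphi')\\
+\frac{2z}{r^2}\,(2\varphi'\cW+\kappa V'\varphi)=-\frac{\kappa\dot B}{Ma^2b}.
\end{multline}
The coefficient of $\alpha$ vanishes precisely on $\cC$. There the left side is unchanged by a common rescaling of $M$ and $N$, so $\dot B=0$. On $\cC$ we are left with
\begin{equation}\label{master}
z^2C_1+C_0=0,
\end{equation}
where
\[
C_1=Q-4\varphi'+n-3u,\qquad C_0=Q-3(n+u)+\frac G{a^2},\qquad Q(a,\phi)=\frac{2\varphi'\cW+\kappa V'\varphi}{Z}.
\]

\paragraph{General solution.}
Points with $z\ne1$ are dense in $\cC$. Near such a point, $\cC$ is the graph of
\begin{equation}
z=\frac{s\pm\sqrt{s^2-b^4}}{b^2},\qquad s=a^2Z(a,\phi)>0,
\end{equation}
over a small box in $(a,b,\phi)$. Continuing $b$ around a branch point $b^4=s^2$ sends $z$ to $1/z$. Suppose that $u$ can be continued holomorphically to a disc around such a point. Then (\ref{master}) holds with both $z^2$ and $z^{-2}$, and hence $C_0=C_1=0$. We show that this applies to a non-empty open set of $(a,\phi)$.

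If $s$ is not constant on the box, fix one value $(a_1,\phi_1)$. Eq.~(\ref{master}) becomes a linear first-order equation for $u(b)$ with algebraic coefficients. The coefficient of $2bu'$ is $z^2-3+(2b^2-6\kappa k)/a_1^2$. It is not identically zero, because $z^2$ is not rational in $b$. So $u$ continues along every path that avoids a certain finite set. The values $(a,\phi)$ for which $\sqrt s$ lies outside that set form a non-empty open set.

If $s$ is constant, (\ref{C}) gives $\cW=3s/(2a^2)+c_0/a^6$ with $c_0$ constant. Then $Q=\varphi'[3+2c_0/(sa^4)]$, while $z$ depends only on $b$. The coefficient of $a^{-2}$ in (\ref{master}) gives $G=0$. This is a linear equation for $u$ that is singular only at $b=0$ and $b^2=3\kappa k$. At least one of the branch points $b^2=\pm s$ is a regular point of it, as required.

Now $C_1=0$ shows that $n-3u$ is constant and that $Q$ is independent of $a$. Then $C_0=0$ shows that $G=0$ and that $n+u$ is constant. Hence $u$ is constant, $n=3u$ and $G=12u(b^2-2\kappa k)$. It follows in turn that $u=0$, $Q=0$, $\varphi'=0$ and $V'\varphi=0$. Eq.~(\ref{last}) gives $\alpha=0$ off $\cC$, and therefore also on $\cC$. Finally (\ref{xi}) gives $\xi=\gamma=0$. The box was arbitrary, so these relations hold on a dense subset of $\cC$, and by continuity on all of it. We have proved:

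\begin{theorem}\label{thm1}
Let $V$, $\rho_m$, $k$, $l=\pm1$ and $\kappa\ne0$ be arbitrary. On the hypersurface $\cC$, which contains all solutions, every NGS of (\ref{L}) is locally of the form
\[
X=X_\tau+c\,\partial_\phi,\qquad c\ \text{constant},\quad cV'=0.
\]
Conversely, these fields are symmetries. The charge of $X_\tau$ vanishes by the constraints, so the only non-trivial Noether charge is $p_\phi=2la^3\dot\phi/N$, for constant $V$.
\end{theorem}

The generator of \cite{KCK} has $\beta=c_1b$ and is therefore not a symmetry for $c_1\ne0$. Indeed, the relations $c_1=c_3=-\frac23c_2$, $c_4=c_5$ and $3c_3-c_4+4c_2=5c_1-c_5$ imposed there together force $c_1=0$.

\paragraph{Charges of higher order.}
Velocity-dependent symmetries could still single out special potentials, as they do in general relativity \cite{PTB}. Take $k=0$, $\rho_m=0$ and $N=1$, so that $Z=W$. Use the variables
\[
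\psi=\int\frac{d\phi}{W},\qquad h=-\frac{p_b}{12b^2},\qquad\varpi=\frac{Wp_\phi}{b^3},
\]
where $p_b=\partial\cL/\partial\dot b$. From (\ref{alg}) we have $\kappa l\dot\phi^2=r^2(z-1/z)$ and $2W=r^2(z+1/z)$. At fixed $(b,\phi)$ the allowed momenta thus lie on the curve
\begin{equation}\label{curve}
W(3\kappa h^2-1)=f(z),\qquad\kappa l\varpi^2=x(z)\equiv\frac{(z^2-1)(z^2+1)^2}{z^3}.
\end{equation}
Put $v=\dot\psi/M=l\varpi z^2/[W(1+z^2)]$. Eq.~(\ref{evol}) gives $\dot h=-M\varpi v/4$. The equation $\dot p_\phi=-2a^3V'$ gives
\[
\dot\varpi=-3Mh\varpi+\frac{2V'(\kappa l\dot\phi^2-W)}{r^3}=M\big[2V'(3\kappa h^2-1)-3h\varpi\big].
\]
A function $I(b,\psi,h,\varpi)$ is therefore conserved exactly when
\begin{equation}\label{cons}
W(1+z^2)\,Y_0I+lz^2\varpi\,Y_1I=0
\end{equation}
on (\ref{curve}), where
\[
Y_0=hb\,\partial_b+\big[2V'(3\kappa h^2-1)-3h\varpi\big]\partial_\varpi,\qquad Y_1=\partial_\psi-\tfrac14\varpi\,\partial_h.
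\]

Let $I$ be a polynomial of degree at most four in $(h,\varpi)$. Then (\ref{cons}) is an algebraic identity in $z$, and $Y_0I$ and $\varpi Y_1I$ have degree at most five. The function $h^2$ has a simple pole at $z=0$, while $\varpi^2$ and $h^2\varpi^2$ have simple zeros at $z=-1$. None of the three is a square in $\mathbb C(z)$, so $1,h,\varpi,h\varpi$ are linearly independent over $\mathbb C(z)$. Hence (\ref{cons}) splits into four identities of the form
\begin{equation}
(1+z^2)F_0(f,x)+z^2F_1(f,x)=0,
\end{equation}
where $F_0$ and $F_1$ are polynomials of degree at most two.

Both $f$ and $x$ are odd in $z$, so the linear terms separate from the others. Both vanish at $z=i$, so the quadratic terms vanish there to second order, which forces the constant terms to be zero. We may thus take $F_0$ and $F_1$ homogeneous of the same degree. Unless both vanish, $z^2/(1+z^2)$ is then a rational function of $x/f=4(z^4-1)/(z^4-3z^2)$. This is impossible, because these two functions have degrees one and two in $z^2$.

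Consequently $Y_0I=Y_1I=0$ as polynomials. Write $I=\sum_jh^jI_j$ and suppose that $V'\ne0$. The first equation at $h=0$ gives $\partial_\varpi I_0=0$. The second gives $4\partial_\psi I_j=(j+1)\varpi I_{j+1}$. For $j=0$ the left side is independent of $\varpi$, so both sides vanish. By induction $I=I_0(b)$, and then $Y_0I=0$ makes $I$ constant. This proves:

\begin{theorem}\label{thm2}
For $k=0$ and $\rho_m=0$, in any region where $V'\ne0$, there is no non-constant conserved quantity that is a polynomial of degree at most four in $(p_b,p_\phi)$ with smooth coefficients depending on $(b,\phi)$.
\end{theorem}

\section{Cosmological solutions and the de Sitter attractor}\label{sec5}

From now on $N=1$. In the symmetric case $V'=0$ we have $\dot\phi=lp_\phi/(2a^3)$. Then $b$, $M$ and $\rho_q$ are explicit functions of $a$, and the isotropic solutions follow from the quadrature $dt=\pm\,d\ln b\,/\big(M\sqrt{\rho_q/3-k/b^2}\big)$. The scalar acts as a stiff fluid, and solutions of this kind are known \cite{CKM1,Harko,Kim}. For general $V$, a field at rest at a critical point $\phi_*$, with no fluid, gives $z=1$ and $q=W(\phi_*)g$. This is the familiar de Sitter solution, with $3H^2=\Lambda+V(\phi_*)$.

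Since symmetry gives nothing more, we study the general solution by estimates. We assume:
\begin{itemize}
\item[(A1)] The Bianchi type is one of I--VIII, so that $K\ge0$ \cite{Wald}. This includes the flat and open isotropic models.
\item[(A2)] $l=1$, $\Lambda>0$, $\lambda>0$, and $V\ge0$ is smooth on $\mathbb R$, with $V'$ and $V''$ bounded on each set where $V$ is bounded.
\item[(A3)] $\rho_m=\sum_j\rho_j$ is a finite, possibly empty, sum of comoving fluids, with $0<\rho_j\propto a^{-3(1+w_j)}$ and $0\le w_j\le1$.
\end{itemize}
Condition (A2) admits all non-negative polynomials and all positive combinations of exponentials. The assumptions give $\rho\ge|p|$ and $\epsilon\ge0$.

\paragraph{Regularity and monotonicity.}
Here $\Pi=\dot\phi^2+\sum_jw_j(1+w_j)\rho_j$ lies between $0$ and $\rho+p$. For $\kappa>0$ this gives $\cD\ge1$. For $\kappa<0$ it gives $\cD\ge1+3z^{-2}+3(z^2-1)\ge4$. Hence (\ref{evol}), (\ref{KG}) and (\ref{H}) form a smooth system of ordinary differential equations for $(a,\phi,\dot\phi,\omega,h,\sigma)$ wherever $\cE,\cP>0$. The constraints propagate as in general relativity, because the effective fluid is conserved.

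From (\ref{C}) and (\ref{rhoq}),
\begin{equation}
\rho_q-\frac\Lambda\lambda=\frac{\rho-p}{2\lambda Z}+\frac{f(z)+1}{\kappa Z}\ge0,
\end{equation}
since $f(z)+1$ has the sign of $z-1$, which is that of $\kappa(\rho+p)$. So $3h^2\ge\Lambda/\lambda$, and $h$ never vanishes. We call a solution \emph{expanding} if $h>0$. Every solution is expanding for exactly one direction of time. For such a solution $b$ increases, and by (\ref{evol}) and (\ref{mono}) the quantities $h$, $\rho_q$ and $b^2\Delta$ do not increase.

Let $[0,t_+)$ be the maximal future interval of existence. We shall use the following continuation criterion:
\begin{equation}\label{cont}
\text{if $\cE$ and $\cP$ stay in a compact subset of $(0,\infty)$, then $t_+=\infty$.}
\end{equation}
Indeed, $M$ and $r$ are then bounded above and away from zero, and $\dot\phi^2\le2\rho$ and $\sigma^2\le3h^2$ are bounded. So $\ln b$, $\ln a$, $\phi$, $\omega$ and $\omega^{-1}$ are bounded on finite intervals, and the solution cannot leave every compact subset of its domain in finite time.

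\paragraph{Solutions that enter the region $z^2<3$.}
Suppose that $z^2<3$ at some instant, or equivalently that $\kappa(\rho+3p)<2\lambda$. For $\kappa>0$, the monotonicity of $\rho_q$ and (\ref{rhoq}) give $(3z-z^3)/(2\cE)\ge\delta>0$ from then on. As $3z-z^3\le2$, we obtain
\[
1\le z^2<3,\qquad\lambda\le\cE\le1/\delta.
\]
For $\kappa<0$ we always have $z\le1$, $-f(z)\ge1$ and $Z\le\lambda$. The bound $-f/Z=1+|\kappa|\rho_q\le C$ gives $Z\ge1/C$ and $-f(z)\le C\lambda$, so $z$ stays away from zero. In both cases (\ref{cont}) applies and $t_+=\infty$.

With these bounds the methods of \cite{Wald,Rendall1} can be adapted. The scale factors $b$ and $a=b/r$ grow at least exponentially, so $\rho_m\to0$ and $\Delta=O(b^{-2})\to0$. The potential is bounded along the solution, hence so are $V'$ and $V''$. Then $H$ is bounded by (\ref{H}), and $\ddot\phi$ by (\ref{KG}). Eqs.~(\ref{mono}) and (\ref{eps}) give $\int^\infty\dot\phi^2dt<\infty$. Since $\dot\phi^2$ has a bounded derivative, $\dot\phi\to0$, and so $z\to1$.

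The monotone function $\rho_q$ converges, so $\cE$ converges by (\ref{rhoq}). Thus $V\to V_\infty$, and $\cE$, $\cP$, $M^2$ and $r^2$ all tend to $W_\infty=\lambda+\kappa V_\infty>0$. Moreover $\cD\to4$ and $3h^2\to(\Lambda+V_\infty)/W_\infty$. Eq.~(\ref{H}) now gives
\begin{equation}\label{Hinf}
H\to H_\infty=\sqrt{\frac{\Lambda+V_\infty}{3}}.
\end{equation}
Integrating (\ref{KG}) shows that $\int_t^{t+1}V'dt\to0$. As $dV'/dt=V''\dot\phi\to0$, it follows that $V'\to0$. The time derivatives of $h$, $\cE$, $\cP$, $\Pi$ and $V'\dot\phi$ therefore all tend to zero, and (\ref{H}) gives $\dot H\to0$.

The shear is $O(b^{-1})$ and hence integrable, so $\omega$ converges to a positive definite matrix. The spatial connection coefficients in an orthonormal frame are then $O(a^{-1})$, and $\dot\sigma^i{}_j\to0$ by (\ref{evol}). The second fundamental form of the physical slices is $H\delta^i_j+M\sigma^i{}_j$. It tends to $H_\infty\delta^i_j$, and its time derivative tends to zero. The Gauss, Codazzi and Ricci equations give
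\begin{equation}\label{Riem}
R_{\mu\nu\rho\sigma}(g)\to H_\infty^2\,(g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho})
\end{equation}
in comoving orthonormal frames. The second fundamental form is eventually positive definite, so the energy of any causal geodesic relative to the comoving observers is eventually non-increasing. Hence $g$ is future causally geodesically complete.

\paragraph{Solutions that stay in the region $z^2\ge3$.}
These require $\kappa>0$. Put $\eta=\kappa\rho_q-1\ge0$, and denote initial values by a subscript $0$. Since $M=r/z$, (\ref{mono}) gives
\begin{equation}\label{etadot}
\dot\eta=-\frac{3h(z^2-1)}{zr}<0,
\end{equation}
so in fact $\eta>0$ on $[0,t_+)$. We have $(z^2-1)/z\ge\sqrt{z^2-3}=r\sqrt{2\eta}$ and $3\kappa h^2\ge1$. Hence $\dot\eta\le-\sqrt{6\eta/\kappa}$, and
\begin{equation}\label{life}
t_+\le\sqrt{2\kappa\eta_0/3}<\infty.
\end{equation}
If $\cE$ were bounded, $z$ would be bounded by (\ref{rhoq}). Since $\cE\ge\lambda$, this would contradict (\ref{cont}). So $\cE$ is unbounded.

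To find when this can happen, put $y=a^3\cE$. Eqs.~(\ref{alg}), (\ref{rhoq}) and (\ref{mono}) give the identities
\begin{equation}\label{y}
y^2=\frac{b^6z^3}{\cE},\qquad2\eta b^6=y^2\Big(1-\frac3{z^2}\Big),\qquad\frac{d(\eta b^6)}{d\ln b}=-\frac{6y^2}{z^2}.
\end{equation}
Suppose that either $\inf a>0$ or some $w_j>0$. Because $y\ge a^3(\lambda+\kappa\rho_m)$, two facts hold in either case. First, $y\ge y_*$ for some $y_*>0$. Second, an upper bound on $y$ confines $a$ to a compact subset of $(0,\infty)$, and so bounds $\cE$.

At times when $z\ge2$, (\ref{y}) gives $y^2\le8\eta_0b_0^6$. Thus $b^2=a^2\cE/z$ is uniformly bounded at those times. If the increasing function $b$ were unbounded, we would eventually have $z<2$ and $d(\eta b^6)/d\ln b\le-\frac32y_*^2$, which would make $\eta$ negative. So $b$ is bounded. At times when $z<2$, the quantity $y^2\le8b^6/\lambda$ is then bounded too. Hence $y$ and $\cE$ are bounded throughout, a contradiction.

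It follows that $p_m=0$ and $\liminf_{t\to t_+}a=0$. Now $\rho_m=\mu/a^3$ with $\mu\ge0$, and
\[
b_0^4\le a^4\cE\cP\le(2Wa^4+\kappa\mu a)\,W,
\]
so $W$ is unbounded along the solution. Define
\begin{equation}\label{chi}
\chi(\phi)=\int_0^\phi\frac{d\phi'}{\sqrt{\lambda+\kappa V(\phi')}}.
\end{equation}
The inequality $\cP>0$ means that $|\dot\chi|<\sqrt{2/\kappa}$, so $\chi$ has a finite limit as $t\to t_+$. The corresponding limit of $\phi$ cannot be finite, since $W$ is unbounded. Therefore $\phi$ tends to $+\infty$ or $-\infty$, and (\ref{chi}) converges at that end.

\paragraph{Existence of collapsing solutions.}
Conversely, let $\kappa>0$ and $\rho_m=\mu/a^3$ with $\mu\ge0$. Suppose that $\chi(+\infty)<\infty$; the other end is handled by $\phi\to-\phi$. Consider expanding initial data with
\begin{equation}\label{data}
\dot\phi_0>0,\qquad\kappa\Delta_0<1,\qquad b_0^3>\kappa\mu,\qquad\eta_0>3\,e^{12[\chi(+\infty)-\chi(\phi_0)]}.
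\end{equation}
These conditions are open, and they can be met in every Bianchi type. Choose any $\phi_0$ and $\omega_0$, and take zero shear, which solves the momentum constraint. Then take $z_0$ large and afterwards $a_0$ large. Eq.~(\ref{C}) fixes $r_0$, the relation $\kappa\dot\phi^2=\cE-\cP-\kappa\rho_m$ fixes $\dot\phi_0>0$, and (\ref{ham}) fixes $h_0$.

As long as $\eta\ge3$, we have $z^3-3z\ge6\lambda>6$, and so $z^2>5$. Also $y^2\ge6b^6$ by (\ref{y}), so that $\kappa\rho_m/\cE=\kappa\mu/y<\frac12$. Therefore
\[
\kappa\dot\phi^2=\cE-\cP-\kappa\rho_m>\tfrac3{10}\cE>\tfrac14W,\qquad\dot\chi>\frac1{2\sqrt\kappa}.
\]
On the same interval, $(z^2-1)/z\le\sqrt{2(z^2-3)}=2r\sqrt\eta$ and $3\kappa h^2=1+\eta+\kappa\Delta\le3\eta$. Eq.~(\ref{etadot}) then gives $-\dot\eta/\eta\le6/\sqrt\kappa<12\dot\chi$. Integrating,
\[
\eta\ge\eta_0\,e^{-12[\chi(+\infty)-\chi(\phi_0)]}>3.
\]
So $\eta$ never reaches $3$, and the solution stays in the region $z^2\ge3$. Collecting these results, we have proved:

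\begin{theorem}\label{thm3}
Assume (A1)--(A3). Each expanding solution has exactly one of the following futures.
\begin{itemize}
\item[(a)] The inequality $\kappa(\rho+3p)<2\lambda$ holds at some instant. The physical metric is then future causally geodesically complete and asymptotically de Sitter in the sense of (\ref{Hinf}) and (\ref{Riem}). The shear, the spatial curvature, $\rho_m$, $\dot\phi$ and $V'(\phi)$ tend to zero.
\item[(b)] The solution ends within the proper time (\ref{life}), with $\rho$ unbounded, $\liminf a=0$ and $|\phi|\to\infty$.
\end{itemize}
All expanding solutions are of kind (a) if and only if at least one of the following holds:
\begin{itemize}
\item[(i)] $\kappa<0$;
\item[(ii)] some fluid component has $w_j>0$;
\item[(iii)] $\kappa>0$ and $\displaystyle\int_0^{\infty}\frac{d\phi}{\sqrt{\lambda+\kappa V}}=\int_{-\infty}^0\frac{d\phi}{\sqrt{\lambda+\kappa V}}=\infty$.
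\end{itemize}
If all three fail, a non-empty open set of data in each of the types I--VIII is of kind (b).
\end{theorem}

The integral (\ref{chi}) also measures time along the maximal-pressure solutions of \cite{CKM2,Kim}, and it underlies Kim's quadratic threshold for their past behaviour. Those solutions lie on the boundary $\cP=0$, where $q$ is degenerate. Theorem~\ref{thm3} shows that the same integral governs the future of the non-degenerate solutions. It also shows that any amount of radiation removes the collapse, however steep the potential.

We can now settle the two potentials considered in \cite{KCK}, with $V_0>0$. For $V=V_0\phi^2$, either (i) or (iii) holds. Every expanding solution therefore approaches de Sitter space, although this potential was set aside in \cite{KCK} as leading to contraction. For $V=V_0e^{-\phi}$ and $\kappa>0$, the integral converges at $-\infty$. Without a fluid of positive pressure, both (a) and (b) then occur on open sets of data.

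For both potentials, $V'\to0$ forces $V_\infty=0$ in case (a). Hence $\dot a/a$ and $\dot b/b$ tend to $\sqrt{\Lambda/3}$, which replaces the rate $3V_0/\sqrt{1+\kappa\Lambda}$ of \cite{KCK}.

Finally, take $V=V_0\phi^4$ and data (\ref{data}) with $\phi_0=0$. Then $H>0$ initially, by (\ref{H}). Even a flat isotropic universe with $\Lambda>0$ and non-negative energy can thus expand and then recollapse. In general relativity the Friedmann equation forbids this.

\section{Conclusion}\label{sec6}

We solved the NGS conditions of EiBI cosmology for all potentials, barotropic fluids and spatial curvatures. Only a constant potential carries a non-trivial Noether charge. In the flat scalar model, no other potential admits a charge up to fourth order in the momenta.

The de Sitter phase needs no such symmetry. Under (A1)--(A3) it attracts every expanding solution that ever satisfies $\kappa(\rho+3p)<2\lambda$, and all other expanding solutions collapse in finite time. Collapsing solutions exist exactly when $\kappa>0$, the fluid is pressureless or absent, and the integral (\ref{chi}) converges at one end.

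Our results leave open charges of degree five or more. The no-hair theorem does not cover Bianchi type IX, tilted fluids, phantom fields or inhomogeneous data.

\begin{thebibliography}{99}
\bibitem{SN} A.~G.~Riess et al., Astron. J. 116 (1998) 1009; S.~Perlmutter et al., Astrophys. J. 517 (1999) 565.
\bibitem{Wald} R.~M.~Wald, Phys. Rev. D 28 (1983) 2118.
\bibitem{Rendall1} A.~D.~Rendall, \emph{Accelerated cosmological expansion due to a scalar field whose potential has a positive lower bound}, arXiv:gr-qc/0403070.
\bibitem{Rendall2} A.~D.~Rendall, \emph{Dynamics of $k$-essence}, arXiv:gr-qc/0511158.
\bibitem{BF} M.~Ba\~nados and P.~G.~Ferreira, Phys. Rev. Lett. 105 (2010) 011101.
\bibitem{review} J.~Beltr\'an Jim\'enez, L.~Heisenberg, G.~J.~Olmo and D.~Rubiera-Garcia, \emph{Born-Infeld inspired modifications of gravity}, arXiv:1704.03351.
\bibitem{DS} T.~Delsate and J.~Steinhoff, Phys. Rev. Lett. 109 (2012) 021101.
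\bibitem{Afonso} V.~I.~Afonso, G.~J.~Olmo, E.~Orazi and D.~Rubiera-Garcia, \emph{A correspondence between modified gravity and General Relativity with scalar fields}, arXiv:1810.04239.
\bibitem{CKM1} I.~Cho, H.-C.~Kim and T.~Moon, Phys. Rev. D 86 (2012) 084018.
\bibitem{Scargill} J.~H.~C.~Scargill, M.~Ba\~nados and P.~G.~Ferreira, Phys. Rev. D 86 (2012) 103533.
\bibitem{CKM2} I.~Cho, H.-C.~Kim and T.~Moon, Phys. Rev. Lett. 111 (2013) 071301.
\bibitem{Harko} T.~Harko, F.~S.~N.~Lobo and M.~K.~Mak, Galaxies 2 (2014) 496, arXiv:1410.5213.
\bibitem{Kim} H.-C.~Kim, \emph{Origin of the universe: A hint from Eddington-inspired Born-Infeld gravity}, arXiv:1312.0703.
\bibitem{TP} M.~Tsamparlis and A.~Paliathanasis, \emph{Symmetries of differential equations in cosmology}, arXiv:1806.05888.
\bibitem{PTB} A.~Paliathanasis, M.~Tsamparlis and S.~Basilakos, \emph{Dynamical symmetries and observational constraints in scalar field cosmology}, arXiv:1410.4930.
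\bibitem{CDT} T.~Christodoulakis, N.~Dimakis and P.~A.~Terzis, J. Phys. A 47 (2014) 095202.
\bibitem{LDP} A.~Lueiza-Colip\'i, N.~Dimakis and A.~Paliathanasis, \emph{Nontrivial symmetries in $k$-essence cosmology}, arXiv:2609.39729.
\bibitem{KCK} T.~Kanesom, P.~Channuie and N.~Kaewkhao, \emph{Noether symmetry approach in Eddington-inspired Born-Infeld gravity}, arXiv:2102.07633.
\bibitem{BC} M.~Bouhmadi-L\'opez and C.-Y.~Chen, \emph{Towards the quantization of Eddington-inspired-Born-Infeld theory}, arXiv:1609.00700.
\end{thebibliography}

\end{document}
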